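\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{tv}}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Sharp perturbation bounds for quasi-stationary distributions\\ of reversible Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudolf and Wang bounded, in a Hilbert space norm, the response of the principal eigenfunction of a killed reversible Markov process to a bounded perturbation. We extend their theorem to an estimate of the relative error in $\cL^p$, for every $p\ge2$, in which the spectral gap $\nu$ is replaced by $4(p-1)\nu/p^2$. This constant is optimal. We deduce explicit total variation bounds for quasi-stationary distributions that do not need a finite reference measure. For Brownian motion with a log-concave target on $\R^d$, a change $V$ of the killing rate causes an error of at most $(d+4)\osc(V)/\nu$, and the order $d$ is attained. For truncation of a divergent killing rate we prove matching upper and lower bounds on the error, and under a regularity condition its exact asymptotics.
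\end{abstract}

\section{Introduction}

A quasi-stationary distribution is an equilibrium of a killed Markov process conditioned on survival. In quasi-stationary Monte Carlo (QSMC) \cite{Pollock,WKRS}, the killing rate is designed so that this equilibrium is a prescribed posterior distribution. An error in the rate therefore becomes a bias in the output. How large can this bias be in total variation?

Rudolf and Wang \cite{RW} approached this question through eigenfunctions. Let $L$ be a self-adjoint generator with spectral gap $\nu$ and normalized principal eigenfunction $\varphi$. Their main estimate states that if $H$ is self-adjoint with $\|H\|<\nu/2$, then the principal eigenfunction $\widehat\varphi$ of $L+H$ satisfies
\begin{equation}\label{eq:RW}
 \|\varphi-\widehat\varphi\|\le\frac{\|H\varphi\|}{\nu-2\|H\|}.
\end{equation}
They pass to total variation by the Cauchy--Schwarz inequality. That step needs a finite reference measure, so, as they point out, it does not cover Brownian motion, the usual choice in QSMC. When it applies, it costs a factor that can be exponential in the dimension.

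We first show that, for Markov generators, \eqref{eq:RW} follows from the case $p=2$ of an estimate for the relative error $\widehat\varphi/\varphi-1$ in $\cL^p$, with effective gap
\[
 \nu_p:=\frac{4(p-1)}{p^2}\,\nu;
\]
see Theorem~\ref{thm:main}. A suitable choice of $p$ removes the finiteness condition and replaces the exponential factor by its logarithm; see Theorem~\ref{thm:tv}. For Brownian motion with a log-concave target $\pi$ on $\R^d$, such as a logistic regression posterior, adding $V$ to the killing rate gives
\[
 \tv{\pi-\widehat\pi}\le(d+4)\,\frac{\osc V}{\nu};
\]
see Proposition~\ref{prop:logconcave}. These results are optimal in two senses. Just above the threshold $\nu_p$ the perturbed process may have no quasi-stationary distribution at all (Proposition~\ref{prop:threshold}), and the linear growth in $d$ does occur (Proposition~\ref{prop:dimension}).

We then study the second perturbation considered in \cite{RW}, where a divergent killing rate $\kappa$ is replaced by $\kappa\wedge M$. For large $M$ we remove the spectral and integrability hypotheses made there, gain a factor $M^{-1/2}$ in the eigenfunction estimate, and determine the total variation error up to constants; see Theorem~\ref{thm:trunc}. For regular $\kappa$, Theorem~\ref{thm:asymp} gives
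\[
 \tv{\pi-\pi_M}\sim\frac1M\int(\kappa-M)_+\dd\pi,\qquad M\to\infty .
\]
In the Ornstein--Uhlenbeck example of \cite{RW}, the bound $O(e^{-M/2})$ proved there is replaced by the true order $M^{d/2-2}e^{-M}$, with its constant.

\subsection{Related results}

For Markov chains without killing there is a large perturbation theory; see \cite{Mit03,Mit04,RS} and their references. In particular, Mitrophanov's bounds for stationary distributions involve the logarithm of an ergodicity constant divided by a rate of convergence. Theorem~\ref{thm:tv} can be read as a quasi-stationary counterpart of these bounds.

With killing, the closest work is \cite{RW}. Stability of conditioned semigroups under Lyapunov and minorization conditions is studied in \cite{CV,DHJ}. Recently, Del Moral and Gerber \cite{DG} proved time-uniform total variation bounds $C\delta\log(1+1/\delta)$ for discrete-time Feynman--Kac models with local error $\delta$, where $C$ depends on the model. They assume local minorization and confinement by the potential, but neither reversibility nor time homogeneity. We treat only equilibria of reversible processes. In that setting we obtain bounds that are linear in the perturbation, with explicit constants of optimal order, and lower bounds for truncation.

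In the Hilbert space norm, sharp estimates for eigenvectors go back to Davis and Kahan \cite{DK}, and we claim no novelty for the case $p=2$ of Theorem~\ref{thm:main}. Several tools that we use for $p>2$ are also known. The ground state transform is applied to quantitative quasi-stationarity in \cite{DM}. The number $4(p-1)/p^2$ comes from the Stroock--Varopoulos inequality and is familiar from the $\cL^p$ theory of Schr\"odinger semigroups \cite{LS}. Gross \cite{Gross} bounds $\cL^p$ norms of perturbed ground states under a logarithmic Sobolev inequality. That hypothesis is stronger than a spectral gap and fails for targets with exponential tails, as in logistic regression. Cattiaux, Guillin and Roberto \cite{CGR} derive $\cL^p$ convergence of unperturbed semigroups from a spectral gap. The differential inequality in our proof of Theorem~\ref{thm:main} is of the kind they use, and our centring is a variant of their centring at a median, chosen so that no constant is lost.

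\subsection{Background and notation}\label{sec:background}

Let $X$ be a right-continuous Markov process on a Polish space $E$, symmetric with respect to a $\sigma$-finite measure $\Gamma$. Killing at a measurable rate $\kappa\ge0$ gives the kernels
\[
 T_tf(x)=\E_x\Big[f(X_t)\,e^{-\int_0^t\kappa(X_s)\dd s}\Big].
\]
We suppose that they form a strongly continuous semigroup $T_t=e^{-tL}$ on $\cH=\cL^2(\Gamma)$. The inner product and norm of $\cH$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. A probability measure $\pi$ is \emph{quasi-stationary} if, for some $\theta$, we have $\pi T_t=e^{-\theta t}\pi$ for all $t\ge0$. By symmetry, a nonnegative eigenfunction $\varphi\in\cL^1(\Gamma)$ of $L$ yields the quasi-stationary distribution
\begin{equation}\label{eq:pi}
 \pi=\varphi\,\Gamma/\Gamma(\varphi).
\end{equation}
Here $\Gamma(f)=\int f\dd\Gamma$, and similarly for other measures. The distance $\tv{\pi-\pi'}=\sup_S|\pi(S)-\pi'(S)|$ is half the $\cL^1$ distance of the densities. We write $\osc V=\sup V-\inf V$.

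The main example, which we call the \emph{diffusion setting}, is a non-explosive solution of
\[
 \mathrm dX_t=\nabla A(X_t)\dd t+\mathrm dW_t
\]
on $\R^d$, with $A$ smooth and $\kappa$ locally bounded. Put $\cA=\frac12\Delta+\nabla A\cdot\nabla$. Then $\Gamma$ has Lebesgue density $\gamma=e^{2A}$, and $L=-\cA+\kappa$ is the operator of the closed form
\[
 \cQ(f)=\int\Big(\tfrac12|\nabla f|^2+\kappa f^2\Big)\dd\Gamma,
\]
which has $C_c^\infty(\R^d)$ as a core. The kernels $T_t$, $t>0$, are absolutely continuous and positivity improving. Hence an eigenvalue at the bottom of the spectrum is simple and has a strictly positive eigenfunction \cite[Theorem XIII.44]{ReedSimon}. QSMC with Brownian motion and target density $\pi$ corresponds to $A\equiv0$ and
\begin{equation}\label{eq:qsmc}
 \kappa=\frac{\Delta\pi}{2\pi}+\mathrm{const},
\end{equation}
where $\Delta\pi/\pi$ is assumed bounded below and the constant makes $\kappa\ge0$.

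\subsection{Outline}

Section~\ref{sec:bounded} contains the $\cL^p$ estimate, its consequences in total variation, the application to log-concave targets and the statements on optimality. Section~\ref{sec:trunc} treats truncation and the Ornstein--Uhlenbeck example. Four proofs are deferred to the Appendix.

\section{Bounded perturbations}\label{sec:bounded}

\subsection{Assumptions and preliminary lemmas}

Put $\lambda_0=\inf\sigma(L)$ and $\lambda_1=\inf(\sigma(L)\setminus\{\lambda_0\})$.

\begin{assumption}\label{ass:gap}
We have $\nu:=\lambda_1-\lambda_0\in(0,\infty)$, and the eigenspace of $\lambda_0$ is spanned by a function $\varphi>0$ with $\|\varphi\|=1$.
\end{assumption}

Let $\mu=\varphi^2\Gamma$. This is a probability measure. We write $\|\cdot\|_{p,\mu}$ for the norm of $\cL^p(\mu)$, and use the notation $(f,g)=\mu(fg)$ and $f\pw r=|f|^r\operatorname{sgn}f$. Multiplication by $\varphi$ is unitary from $\cL^2(\mu)$ to $\cH$, and we set
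\[
 G=\varphi^{-1}(L-\lambda_0)\varphi,\qquad P_t=e^{-tG}=e^{\lambda_0t}\varphi^{-1}T_t\varphi .
\]
Then $P_t$ is a $\mu$-symmetric Markov semigroup with spectral gap $\nu$. For $2\le p<\infty$ it restricts to a strongly continuous contraction semigroup on $\cL^p(\mu)$. We denote the domain of $G$ in that space by $\mathcal D_p$.

The first lemma combines the Stroock--Varopoulos inequality with the spectral gap. We give the short proof because we need it for functions that change sign.

\begin{lemma}\label{lem:SV}
Under Assumption~\ref{ass:gap}, for $2\le p<\infty$ and $f\in\mathcal D_p$,
\[
 (Gf,f\pw{p-1})\ge\nu_p\Var_\mu(f\pw{p/2}).
\]
\end{lemma}

\begin{proof}
For real $r<s$, the Cauchy--Schwarz inequality gives
\[
 (s\pw{p/2}-r\pw{p/2})^2=\frac{p^2}4\Big(\int_r^s|x|^{p/2-1}\dd x\Big)^2
 \le\frac{p^2}{4(p-1)}\,(s-r)(s\pw{p-1}-r\pw{p-1}).
\]
Apply this to the values $f(x),f(y)$ and integrate against the symmetric measure $\frac12\mu(\mathrm dx)P_t(x,\mathrm dy)$. With $g=f\pw{p/2}\in\cL^2(\mu)$ we obtain
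\[
 (f-P_tf,f\pw{p-1})\ge\frac{4(p-1)}{p^2}(g-P_tg,g)\ge\frac{4(p-1)}{p^2}(1-e^{-\nu t})\Var_\mu(g).
\]
Divide by $t$ and let $t\downarrow0$.
\end{proof}

Now let $H$ be a bounded self-adjoint operator on $\cH$. Put $\widehat L=L+H$ and $K=\varphi^{-1}H\varphi$, and fix $p\in[2,\infty)$.

\begin{assumption}\label{ass:small}
The operator $K$ is bounded on $\cL^p(\mu)$, and there is $m\in\R$ such that
\[
 (Kf,f\pw{r-1})\ge m\|f\|_{r,\mu}^r\quad\text{for }r\in\{2,p\},\ f\in\cL^r(\mu),
 \qquad\text{and}\qquad b:=\langle\varphi,H\varphi\rangle-m<\nu_p .
\]
\end{assumption}

\begin{remark}\label{rem:cases}
For $p=2$ one can always take $m=-\|H\|$, so that $b\le2\|H\|$. Thus the hypothesis $\|H\|<\nu/2$ of \cite{RW} implies Assumption~\ref{ass:small} with $p=2$. If $H$ is multiplication by a bounded function $V$, then for every $p$ one can take $m=\inf V$, and
\begin{equation}\label{eq:b}
 b=\mu(V)-\inf V\le\osc V .
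\end{equation}
In particular, large increases of the killing rate are allowed on sets of small $\mu$-measure.
\end{remark}

\begin{lemma}\label{lem:exist}
Under Assumptions~\ref{ass:gap} and~\ref{ass:small}, $\widehat\lambda_0:=\inf\sigma(\widehat L)$ is a simple isolated eigenvalue. It has a normalized eigenfunction $\widehat\varphi$ with $\rho:=\langle\varphi,\widehat\varphi\rangle>0$, and $\beta:=\widehat\lambda_0-\lambda_0$ lies in $[m,m+b]$.
\end{lemma}

\begin{proof}
On $\varphi^\perp$ the quadratic form of $\widehat L$ is at least $\lambda_0+m+\nu$. So the spectral subspace of $\widehat L$ for $(-\infty,\lambda_0+m+\nu)$ meets $\varphi^\perp$ only in $0$, and has dimension at most one. It is nontrivial because $\langle\varphi,\widehat L\varphi\rangle=\lambda_0+m+b$ and $b<\nu$. The last identity and $H\ge m$ give the bounds on $\beta$.
\end{proof}

\subsection{Main estimate}

\begin{theorem}\label{thm:main}
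Under Assumptions~\ref{ass:gap} and~\ref{ass:small}, there is a constant $c\ne0$ such that
\begin{equation}\label{eq:main}
 \Big\|\frac{\widehat\varphi}{c\,\varphi}-1\Big\|_{p,\mu}\le\frac{\|H\varphi/\varphi-\beta\|_{p,\mu}}{\nu_p-b}.
\end{equation}
For $p=2$ we have $c=\rho$, and $\beta$ may be replaced in \eqref{eq:main} by any real number. In particular,
\begin{equation}\label{eq:p2}
 \|\varphi-\widehat\varphi\|\le\frac{\big(\|H\varphi\|^2-\langle\varphi,H\varphi\rangle^2\big)^{1/2}}{\nu-b}.
\end{equation}
\end{theorem}

\begin{proof}
Put $v=\widehat\varphi/\varphi$ and $\widehat G=G+K-\beta=\varphi^{-1}(\widehat L-\widehat\lambda_0)\varphi$. Since $m-\beta\ge-b$, Lemma~\ref{lem:SV} gives
\begin{equation}\label{eq:coercive}
 (\widehat Gf,f\pw{p-1})\ge(\nu_p-b)\|f\|_{p,\mu}^p-\nu_p\,\mu(f\pw{p/2})^2,\qquad f\in\mathcal D_p .
\end{equation}

We first show that $v\in\mathcal D_p$. As $K$ is bounded on both spaces, the Dyson series shows that the semigroup $S_t=e^{-t\widehat G}$ on $\cL^2(\mu)$ restricts to a strongly continuous semigroup on $\cL^p(\mu)$, whose generator has domain $\mathcal D_p$. Let $f_t=S_t1$. By the spectral theorem, $\|f_t\|_{2,\mu}\le1$ and $f_t\to\rho v$ in $\cL^2(\mu)$ as $t\to\infty$. Since $1\in\mathcal D_p$, the function $n(t)=\|f_t\|_{p,\mu}^p$ is continuously differentiable, with $n'(t)=-p(\widehat Gf_t,f_t\pw{p-1})$. For any $r>0$, the Cauchy--Schwarz and Chebyshev inequalities yield
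\[
 \mu(|f_t|^{p/2})\le r^{p/2}+n(t)^{1/2}\mu(|f_t|>r)^{1/2}\le r^{p/2}+n(t)^{1/2}/r .
\]
Hence, by \eqref{eq:coercive},
\[
 n'(t)/p\le-(\nu_p-b-2\nu_p/r^2)\,n(t)+2\nu_pr^p .
\]
For large $r$ the bracket is positive, so $n$ is bounded. Fatou's lemma along an almost everywhere convergent sequence gives $v\in\cL^p(\mu)$. Since $S_tv=v$ for all $t$, we get $v\in\mathcal D_p$.

We now choose $c$ to make the last term of \eqref{eq:coercive} vanish. The map $c\mapsto\mu((v-c)\pw{p/2})$ is continuous and decreases from $+\infty$ to $-\infty$. Let $c$ be its zero and put $f=v-c\in\mathcal D_p$. From $\widehat Gv=0$ and $G1=0$ we get $\widehat Gf=-c(K1-\beta)$. So \eqref{eq:coercive} and H\"older's inequality give
\begin{equation}\label{eq:holder}
 (\nu_p-b)\|f\|_{p,\mu}^p\le-c\,(K1-\beta,f\pw{p-1})\le|c|\,\|K1-\beta\|_{p,\mu}\|f\|_{p,\mu}^{p-1}.
\end{equation}
If $c=0$, this forces $v=0$, which is false. So $c\neq0$, and \eqref{eq:main} follows because $K1=H\varphi/\varphi$.

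For $p=2$ we have $c=\mu(v)=\rho$ and $\mu(f)=0$. The middle term of \eqref{eq:holder} is then unchanged when $\beta$ is replaced by another number. Take this number to be $\langle\varphi,H\varphi\rangle$. Then \eqref{eq:p2} follows from
$\|\varphi-\widehat\varphi\|^2=2(1-\rho)\le(1-\rho^2)/\rho^2=\|v/\rho-1\|_{2,\mu}^2$.
\end{proof}

\begin{remark}
By Remark~\ref{rem:cases}, \eqref{eq:p2} implies \eqref{eq:RW}. For $p=2$, Lemma~\ref{lem:SV} is just the spectral gap inequality and the first half of the proof is not needed. So \eqref{eq:p2} holds in the abstract Hilbert space setting of \cite{RW} as well.
\end{remark}

\subsection{Estimates in total variation}

For the rest of Section~\ref{sec:bounded}, $H$ is multiplication by a bounded measurable function $V$ with $\kappa+V\ge0$, and $b$ is given by \eqref{eq:b}. Let $p'=p/(p-1)$ and $s=2-p'=(p-2)/(p-1)\in[0,1)$. If $\Gamma(\varphi^s)<\infty$, then $\varphi\le\varphi^s+\varphi^2$ is integrable, so \eqref{eq:pi} defines $\pi$. In that case we put
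\[
 N_p:=\Big\|\frac{\mathrm d\pi}{\mathrm d\mu}\Big\|_{p',\mu}=\frac{\Gamma(\varphi^s)^{1/p'}}{\Gamma(\varphi)}\in[1,\infty).
\]
Otherwise we put $N_p=\infty$. Note that $N_2<\infty$ means that $\Gamma$ is finite. For $p>2$, finiteness of $N_p$ is only a condition on the decay of $\varphi$.

\begin{theorem}\label{thm:tv}
Let Assumption~\ref{ass:gap} hold. Suppose that $N_p<\infty$ and $b<\nu_p$ for some $p\in[2,\infty)$. Then $\widehat\varphi$ is nonnegative and $\Gamma$-integrable, so $\widehat\pi=\widehat\varphi\,\Gamma/\Gamma(\widehat\varphi)$ is quasi-stationary for the rate $\kappa+V$. Moreover,
\begin{align}
 \tv{\pi-\widehat\pi}&\le N_p\,\frac{\|V-\beta\|_{p,\mu}}{\nu_p-b},\label{eq:tv1}\\
 \tv{\pi-\widehat\pi}&\le\big(2+p\max\{1,\log N_p\}\big)\,\frac{\osc V}{\nu}.\label{eq:tv2}
\end{align}
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:main} the semigroup $S_t$ now preserves positivity. Hence $v\ge0$, and so $c>0$. Put $u=v/c$. H\"older's inequality gives
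\[
 \pi(|u-1|)\le N_p\|u-1\|_{p,\mu}<\infty .
\]
Therefore $\widehat\varphi\in\cL^1(\Gamma)$ and $\mathrm d\widehat\pi/\mathrm d\pi=u/\pi(u)$. If $\pi(u)\ge1$, then $\tv{\pi-\widehat\pi}=\pi((u/\pi(u)-1)_+)\le\pi((u-1)_+)$. If $\pi(u)<1$, then $\tv{\pi-\widehat\pi}=\pi((1-u/\pi(u))_+)\le\pi((1-u)_+)$. In both cases \eqref{eq:tv1} follows from \eqref{eq:main}.

Let $\omega=\osc V$ and $r=p\max\{1,\log N_p\}$. The density $\mathrm d\pi/\mathrm d\mu$ has norm one in $\cL^1(\mu)$. Interpolation between $\cL^1(\mu)$ and $\cL^{p'}(\mu)$ thus gives $N_r\le N_p^{p/r}\le e$. Also
\begin{equation}\label{eq:nur}
 \nu_r\ge\frac{4\nu}{r+2}\qquad\text{for all }r\ge2 .
\end{equation}
If $x:=\omega/\nu_r\ge1$, the right-hand side of \eqref{eq:tv2} exceeds one and there is nothing to prove. Otherwise we apply \eqref{eq:tv1} with exponent $r$. We have $b\le\omega$, and $|V-\beta|\le\omega$ because $\inf V\le\beta\le\sup V$. So $\delta:=\tv{\pi-\widehat\pi}$ satisfies $\delta\le ex/(1-x)$. Since $\delta\le1$, we conclude that $\delta\le ex+\delta x\le4x\le(r+2)\omega/\nu$.
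\end{proof}

\begin{remark}
For finite $\Gamma$, the conversion of \eqref{eq:RW} into an $\cL^1$ bound in \cite[Section 2.3]{RW} costs a factor of at least $N_2(1+N_2)$; in the notation of that paper, $N_2=\Lambda Z$. The bound \eqref{eq:tv2} depends only on $\log N_2$. For the Gaussian example of Section~\ref{sec:OU}, for instance, $N_2=(4/3)^{d/4}$.
\end{remark}

To discuss uniqueness we use the following standard fact, proved in Appendix~\ref{app:unique}.

\begin{lemma}\label{lem:unique}
In the diffusion setting, suppose that the bottom of the spectrum is an eigenvalue with a bounded eigenfunction. Then every quasi-stationary distribution has a $\Gamma$-density proportional to that eigenfunction.
\end{lemma}

\subsection{Example: Brownian motion and log-concave targets}

For Brownian motion the spectral gap alone is enough. This supplies the $\cL^1$ estimate that was unavailable in \cite[Section 2.4]{RW}, on the whole range $\|V\|_\infty<\nu/2$ of \eqref{eq:RW}.

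\begin{proposition}\label{prop:BM}
In the diffusion setting with $A\equiv0$, let Assumption~\ref{ass:gap} hold. Then $N_p<\infty$ for all $p>2$. If $\osc V<\nu$, the process killed at rate $\kappa+V$ has a unique quasi-stationary distribution $\widehat\pi$, and \eqref{eq:tv2} holds for every $p>2$.
\end{proposition}

\begin{proof}
Testing the equation for $\varphi$ against $f^2\varphi$ gives
\begin{equation}\label{eq:gs}
 \cQ(f\varphi)-\lambda_0\|f\varphi\|^2=\tfrac12\mu(|\nabla f|^2),\qquad f\in C_c^\infty(\R^d).
\end{equation}
So $\mu$ satisfies the Poincar\'e inequality $2\nu\Var_\mu(f)\le\mu(|\nabla f|^2)$. Any such measure has $\mu(e^{\epsilon|x|})<\infty$ for some $\epsilon>0$ \cite[Section 4.4]{BGL}. For $0<s<1$, distinguishing whether $\varphi(x)\ge e^{-\epsilon|x|/(2-s)}$ or not, we find
\[
 \varphi(x)^s\le e^{\epsilon|x|}\varphi(x)^2+e^{-\epsilon s|x|/(2-s)} .
\]
Thus $N_p<\infty$ for all $p>2$.

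For $p$ close to $2$ we have $\osc V<\nu_p$, so Theorem~\ref{thm:tv} provides $\widehat\pi$. It also gives \eqref{eq:tv2} for every $p$ with $\osc V<\nu_p$. For the remaining $p$ the bound is trivial by \eqref{eq:nur}. Finally, $\widehat\varphi\le e^{\widehat\lambda_0}e^{\Delta/2}\widehat\varphi$ is bounded, because the heat semigroup maps $\cL^2$ to $\cL^\infty$. Lemma~\ref{lem:unique} gives uniqueness.
\end{proof}

We shall use a theorem of Kannan, Lov\'asz and Simonovits \cite{KLS} and Bobkov \cite{Bobkov}: there is a universal constant $C_0$ such that every log-concave probability measure $\mu$ on $\R^d$ satisfies
\begin{equation}\label{eq:KLS}
 \Var_\mu(f)\le C_0\,\mu(|x|^2)\,\mu(|\nabla f|^2),\qquad f\in C_c^\infty(\R^d).
\end{equation}

\begin{proposition}\label{prop:logconcave}
Let $A\equiv0$. Let $\pi$ be a smooth positive log-concave density on $\R^d$ with $\Delta\pi/\pi$ bounded below, and let $\kappa$ be given by \eqref{eq:qsmc}. Then Assumption~\ref{ass:gap} holds with $\varphi\propto\pi$. If $\osc V<\nu$, the unique quasi-stationary distribution $\widehat\pi$ for the rate $\kappa+V$ satisfies
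\[
 \tv{\pi-\widehat\pi}\le(d+4)\,\frac{\osc V}{\nu}.
\]
\end{proposition}

\begin{proof}
The density $\pi$ is bounded, so we can put $\varphi=\pi/\|\pi\|$. Integration by parts gives \eqref{eq:gs}, with the constant from \eqref{eq:qsmc} in place of $\lambda_0$. The functions $f\varphi$ make up the form core $C_c^\infty(\R^d)$. Taking for $f$ a sequence of cut-off functions, we see that this constant is the bottom of the spectrum and that $\varphi$ is its eigenfunction. As $\mu\propto\pi^2$ is log-concave, \eqref{eq:gs} and \eqref{eq:KLS} give
\begin{equation}\label{eq:gaplower}
 \nu\ge\big(2C_0\,\mu(|x|^2)\big)^{-1}>0 .
\end{equation}

To bound $N_p$ we may suppose that $\pi$ is maximal at $0$. Then $\int\pi^2\le\pi(0)$. For $0<s<1$, log-concavity gives $\pi(sx)\ge\pi(x)^s\pi(0)^{1-s}$, and hence $\int\pi^s\le s^{-d}\pi(0)^{s-1}$. With $s=(p-2)/(p-1)$ we obtain
\begin{equation}\label{eq:Np}
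 N_p^{p'}=\Big(\int\pi^2\Big)^{1-s}\int\pi^s\le s^{-d}.
\end{equation}
For $p=d+2$ the right-hand side is $(1+1/d)^d\le e$. Now apply Proposition~\ref{prop:BM} with this $p$.
\end{proof}

The logistic regression posterior with a flat prior, whenever it is proper, is covered by Proposition~\ref{prop:logconcave}: its logarithm is smooth and concave, with bounded first and second derivatives. In contrast to \cite[Section 2.4]{RW}, no drift has to be added, $\kappa$ need not have a limit at infinity, and the constant is explicit in terms of $d$ and $\nu$.

\subsection{Optimality}

The next two results are proved in Appendices~\ref{app:threshold} and~\ref{app:dimension}. The first shows that, for $p>2$, the number $\nu_p$ cannot be increased in either Theorem~\ref{thm:main} or Theorem~\ref{thm:tv}.

\begin{proposition}\label{prop:threshold}
Let $p>2$ and $4(p-1)/p^2<\vartheta<1$. There are a killed diffusion on $\R$ satisfying Assumption~\ref{ass:gap} and $N_p<\infty$, and a function $V\ge0$ with $\osc V=\vartheta\nu$, such that $\widehat\varphi/\varphi\notin\cL^p(\mu)$ and the process killed at rate $\kappa+V$ has no quasi-stationary distribution.
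\end{proposition}

\begin{proposition}\label{prop:dimension}
There is a universal constant $c_0>0$ with the following property. For each $d\ge2$ there are a target $\pi$ as in Proposition~\ref{prop:logconcave} and functions $V\ge0$ of arbitrarily small positive oscillation such that
\[
 \tv{\pi-\widehat\pi}\ge c_0\,d\,\frac{\osc V}{\nu}.
\]
\end{proposition}

By \eqref{eq:Np}, these targets have $\log N_p=O(d)$ for each fixed $p>2$. Hence, for such $p$, the logarithm in \eqref{eq:tv2} cannot be replaced by an increasing function of smaller order.

\section{Unbounded perturbations: truncating the killing rate}\label{sec:trunc}

Killing times with a bounded rate can be simulated by Poisson thinning, which is the reason for replacing $\kappa$ by $\kappa_M=\kappa\wedge M$. Throughout this section we work in the diffusion setting and impose the following condition.

\begin{assumption}\label{ass:div}
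We have $\kappa(x)\to\infty$ as $|x|\to\infty$.
\end{assumption}

By Rellich's theorem $L$ then has compact resolvent, so Assumption~\ref{ass:gap} holds. Let $L^M$ and $\cQ_M$ be the operator and the form with rate $\kappa_M$. Let $\lambda_0^M\le\lambda_1^M$ be the first two min--max values of $L^M$, and put $w_M=(\kappa-M)_+$. The truncation theorem of \cite[Section 3.2]{RW} assumes in addition that $M\ge\lambda_0$, $\kappa\varphi\in\cH$ and $\lambda_1^M>\lambda_0+\delta$ for some $\delta>0$. It states that the normalized principal eigenfunction $\varphi_M$ of $L^M$ satisfies
\begin{equation}\label{eq:RWtrunc}
 \|\varphi_M-\varphi\|\le\sqrt2\,\|w_M\varphi\|/\delta .
\end{equation}
Our results concern large $M$. The letter $C$ denotes constants that may depend on $d$, $A$ and $\kappa$, but not on $M$; unlike the constants of Section~\ref{sec:bounded}, we do not make them explicit.

\subsection{Spectral separation and resolvent notation}

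We first show that the separation hypothesis is automatic for large $M$. The proof uses the IMS localization formula \cite[Chapter 3]{CFKS}.

\begin{lemma}\label{lem:IMS}
Suppose that $\kappa\ge\lambda_1$ on $\{|x|>r\}$ and that $M\ge\max\{\lambda_1,\sup_{|x|\le2r}\kappa(x)\}$. Then $\lambda_1^M\ge\lambda_1-2/r^2$. Consequently, for all large $M$, the number $\lambda_0^M\le\lambda_0$ is a simple eigenvalue of $L^M$, with a normalized eigenfunction $\varphi_M>0$, and the rest of the spectrum lies in $[\lambda_0+\nu/2,\infty)$.
\end{lemma}

\begin{proof}
Choose Lipschitz functions with $\chi_0^2+\chi_1^2=1$ and $|\nabla\chi_0|^2+|\nabla\chi_1|^2\le4/r^2$, such that $\chi_1=0$ for $|x|\le r$ and $\chi_0=0$ for $|x|\ge2r$. For $f$ in the domain of $\cQ_M$, expanding the gradients gives
\[
 \cQ_M(f)\ge\cQ_M(\chi_0f)+\cQ_M(\chi_1f)-2r^{-2}\|f\|^2 .
\]
We have $\cQ_M(\chi_1f)\ge\lambda_1\|\chi_1f\|^2$. If $f\perp\chi_0\varphi$, then also $\cQ_M(\chi_0f)=\cQ(\chi_0f)\ge\lambda_1\|\chi_0f\|^2$. The min--max principle gives the bound on $\lambda_1^M$. The remaining claims follow from $\cQ_M\le\cQ$ on taking $r$ large.
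\end{proof}

Put $a=\lambda_0+1$ and fix an open ball $B$ outside which $\kappa\ge a$. For $a\le M\le\infty$, with $\kappa_\infty=\kappa$ and $L^\infty=L$, define
\[
 q_M=\kappa_M-\lambda_0+a\one_B\ge1,\qquad
 R_Mf(x)=\E_x\int_0^\infty e^{-\int_0^tq_M(X_s)\dd s}f(X_t)\dd t .
\]
The kernel $R_M$ is $\Gamma$-symmetric and satisfies $R_M1\le R_Mq_M\le1$. It is therefore a contraction of $\cL^1(\Gamma)$, whose norm we denote by $\|\cdot\|_1$. On $\cH$ it equals $(L^M-\lambda_0+a\one_B)^{-1}$.

The eigenvalue equation reads $\varphi=aR_\infty(\one_B\varphi)$. By symmetry, $\Gamma(q_\infty\varphi)\le a\Gamma(\one_B\varphi)<\infty$. Hence $\pi$ is well defined by \eqref{eq:pi}, $\pi(\kappa)<\infty$, and $\pi(w_M)\to0$. Let $\phi=\varphi/\Gamma(\varphi)$ be the $\Gamma$-density of $\pi$.

The residual of $\phi$ as an approximate eigenfunction of $L^M$ is $-w_M\phi$, and this is what appears in \eqref{eq:RWtrunc}. We use instead the trial function
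\[
 \psi_M=aR_M(\one_B\phi),
\]
whose residual is supported in $B$. The resolvent identity $R_Mf=R_\infty f+R_M(w_MR_\infty f)$ holds for $f\ge0$ by the Markov property. It gives
\begin{equation}\label{eq:psi}
 \psi_M=\phi+z_M,\qquad z_M:=R_M(w_M\phi)\ge0,\qquad(L^M-\lambda_0)\psi_M=-a\one_Bz_M .
\end{equation}
The total mass of $z_M$ and its mass in $B$ are
\[
 \zeta_M:=\|z_M\|_1=\pi(w_MR_M1),\qquad\eta_M:=\|\one_Bz_M\|_1=\pi(w_MR_M\one_B).
\]
Note that $\zeta_M>0$ and $\eta_M\le\zeta_M\le\pi(w_M)\to0$.

\begin{lemma}\label{lem:expansion}
For all large $M$, the measure $\pi_M=\varphi_M\Gamma/\Gamma(\varphi_M)$ is well defined and is the unique quasi-stationary distribution for the rate $\kappa_M$. With the probability measure $\xi_M=z_M\Gamma/\zeta_M$, we have
\begin{equation}\label{eq:expansion}
 \Big|\tv{\pi-\pi_M}-\frac{\zeta_M}{1+\zeta_M}\tv{\pi-\xi_M}\Big|\le C\eta_M
\end{equation}
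and
\begin{equation}\label{eq:hilbert}
 \|\varphi_M-\varphi\|^2\le\frac CM\int w_M^2\varphi^2\,R_M1\dd\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $B'$ be the concentric ball with twice the radius of $B$, and let $M\ge\sup_{B'}\kappa$. On $B'$ we have $q_M=q_\infty$. So $z_M\in W^{1,2}(B')$ is a nonnegative weak solution there of $\operatorname{div}(\gamma\nabla z)=2\gamma q_\infty z$. This equation is uniformly elliptic on $B'$, with bounded coefficients that do not depend on $M$. Harnack's inequality \cite[Corollary 8.21]{GT} gives $\sup_Bz_M\le C\inf_Bz_M$, and therefore $\|\one_Bz_M\|\le C\eta_M$.

Let $h=\langle\psi_M,\varphi_M\rangle\varphi_M>0$ and $\beta_M=\lambda_0^M-\lambda_0\le0$. By Lemma~\ref{lem:IMS}, the spectral theorem and \eqref{eq:psi},
\[
 \beta_M^2\|h\|^2+\tfrac14\nu^2\|\psi_M-h\|^2\le\|(L^M-\lambda_0)\psi_M\|^2\le C\eta_M^2 .
\]
Since $\|\psi_M\|\ge\|\phi\|$ and $\eta_M\to0$, we have $\|h\|\ge\|\phi\|/2$ for large $M$. Thus
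\begin{equation}\label{eq:L2close}
 |\beta_M|+\|\psi_M-h\|\le C\eta_M .
\end{equation}
In particular, $\|\one_B(h-\phi)\|_1\le\Gamma(B)^{1/2}\|h-\psi_M\|+\eta_M\le C\eta_M$.

The eigenvalue equation for $h$ gives
\begin{equation}\label{eq:heq}
 h=R_M\big((a\one_B+\beta_M)h\big)\le aR_M(\one_Bh).
\end{equation}
Hence $\|h\|_1\le a\|\one_Bh\|_1\le C$, and $\pi_M$ is well defined. By Harnack's inequality $h$ is bounded on $B$, so by \eqref{eq:heq} it is bounded on $\R^d$. Lemma~\ref{lem:unique} gives uniqueness. From \eqref{eq:heq} we also get
\[
 \|h-\psi_M\|_1=\big\|R_M\big(a\one_B(h-\phi)+\beta_Mh\big)\big\|_1\le C\eta_M .
\]
In any normed space, nonzero vectors satisfy $\big\|f/\|f\|-g/\|g\|\big\|\le2\|f-g\|/\|g\|$. Applied in $\cL^1(\Gamma)$, this shows that $\pi_M$ is within total variation distance $C\eta_M$ of
\[
 \frac{\psi_M\Gamma}{\|\psi_M\|_1}=\pi+\frac{\zeta_M}{1+\zeta_M}(\xi_M-\pi).
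\]
This proves \eqref{eq:expansion}.

The same inequality in $\cH$, together with \eqref{eq:L2close} and $\eta_M\le\Gamma(B)^{1/2}\|z_M\|$, gives $\|\varphi_M-\varphi\|\le C\|h-\phi\|\le C\|z_M\|$. Since $q_M\ge(M-\lambda_0)\one_{\{\kappa>M\}}$, the Cauchy--Schwarz inequality for the kernel $R_M$ yields
\[
 z_M^2\le R_M\one_{\{\kappa>M\}}\cdot R_M(w_M^2\phi^2)\le\frac{R_M(w_M^2\phi^2)}{M-\lambda_0}.
\]
Integrating and using symmetry, we obtain \eqref{eq:hilbert}.
\end{proof}

\subsection{Two-sided bounds and exact asymptotics}

Let $\tau_M$ be the killing time for the rate $\kappa_M$, and put
\[
 \ell_M(x)=\E_x[1-e^{-\tau_M}]\in\Big[\frac1{M+1},1\Big],\qquad\varepsilon_M=\int(\kappa-M)_+\,\ell_M\dd\pi .
\]
Thus $\varepsilon_M$ is the rate at which truncation suppresses killing events, weighted by how long a spared particle goes on to live.

\begin{theorem}\label{thm:trunc}
Under Assumption~\ref{ass:div} there is a constant $C$ such that, for all large $M$,
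\[
 C^{-1}\varepsilon_M\le\tv{\pi-\pi_M}\le C\varepsilon_M
 \qquad\text{and}\qquad
 \|\varphi_M-\varphi\|\le\frac{C}{\sqrt M}\,\|w_M\varphi\| .
\]
In particular, $\tv{\pi-\pi_M}\le C\pi(w_M)\to0$.
\end{theorem}

\begin{proof}
The Hilbert space bound is \eqref{eq:hilbert} with $R_M1\le1$.

Let $\widetilde R_M$ be defined like $R_M$, with $1+\kappa_M=q_M+a\one_{B^c}$ in place of $q_M$. Then $\ell_M=\widetilde R_M1$ and $R_M1=\ell_M+a\widetilde R_M(\one_{B^c}R_M1)$. So $\ell_M\le R_M1\le(1+a)\ell_M$, and it suffices to prove the two-sided bound with $\zeta_M$ in place of $\varepsilon_M$. The upper bound follows from \eqref{eq:expansion} and $\eta_M\le\zeta_M$.

For the lower bound, fix $\chi\in C_c^\infty(B)$ with $\pi(\chi)=1$. For large $M$, the bounded function $g=(L-\lambda_0)\chi$ equals $(L^M-\lambda_0)\chi$. By self-adjointness, $\pi(g)=0$ and $\pi_M(g)=\beta_M\pi_M(\chi)$. The upper bound shows that $\pi_M(\chi)\to1$. Hence $|\beta_M|\le C\tv{\pi-\pi_M}$. Let $\phi_M$ be the $\Gamma$-density of $\pi_M$. By \eqref{eq:heq},
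\[
 \phi_M-\psi_M=R_M\big(a\one_B(\phi_M-\phi)+\beta_M\phi_M\big).
\]
Therefore $\zeta_M=\|\psi_M-\phi\|_1\le(1+a)\|\phi_M-\phi\|_1+|\beta_M|\le C\tv{\pi-\pi_M}$.
\end{proof}

To identify the constant, we ask that $\kappa$ does not drop much during the lifetime of a spared particle.

\begin{assumption}\label{ass:reg}
The rate $\kappa$ is $C^2$ outside a compact set, and as $|x|\to\infty$,
\[
 |\nabla\kappa|^2=o(\kappa^3),\qquad(-\cA\kappa)_+=o(\kappa^2).
\]
\end{assumption}

This holds, for example, if $\nabla A$ grows at most linearly and $\kappa$ is a polynomial whose leading homogeneous part is positive away from the origin. The following lemma is proved in Appendix~\ref{app:lifetime}.

\begin{lemma}\label{lem:lifetime}
Under Assumptions~\ref{ass:div} and~\ref{ass:reg}, for every fixed ball $D_0$, as $M\to\infty$,
\[
 \sup_{\{\kappa>M\}}|M\,R_M1-1|\to0,\qquad\sup_{\{\kappa>M\}}R_M\one_{D_0}=O(M^{-2}).
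\]
\end{lemma}

\begin{theorem}\label{thm:asymp}
Under Assumptions~\ref{ass:div} and~\ref{ass:reg}, as $M\to\infty$,
\[
 \tv{\pi-\pi_M}=\frac{1+o(1)}{M}\int(\kappa-M)_+\dd\pi,
 \qquad\|\varphi_M-\varphi\|\le\frac CM\,\|w_M\varphi\| .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:lifetime} gives $\zeta_M\sim\pi(w_M)/M$. For every ball $D_0$ it also gives
\[
 \xi_M(D_0)=\pi(w_MR_M\one_{D_0})/\zeta_M\to0 .
\]
Taking $D_0=B$ shows that $\eta_M=o(\zeta_M)$. Taking $D_0$ large shows that $\tv{\pi-\xi_M}\to1$. The first claim now follows from \eqref{eq:expansion}. The second follows from \eqref{eq:hilbert} and Lemma~\ref{lem:lifetime}.
\end{proof}

\subsection{Example: the Ornstein--Uhlenbeck process}\label{sec:OU}

As in \cite[Section 3.3]{RW}, take $\mathrm dX_t=-\frac12X_t\dd t+\mathrm dW_t$ and $\kappa(x)=|x|^2$. Then $\varphi\propto e^{-|x|^2/2}$, $\lambda_0=d/2$, $\pi=\mathcal N(0,I_d/2)$ and $\mu=\mathcal N(0,I_d/3)$. The bounds proved there are of order $e^{-M/2}$, in both $\cL^1$ and $\cH$. They rest on the separation hypothesis, which is checked numerically for $d=1$ and assumed for $d>1$.

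\begin{proposition}
For each $d\ge1$, with $g_d=\int_0^\infty t^{d/2-1}e^{-t}\dd t$, we have as $M\to\infty$
\[
 \tv{\pi-\pi_M}\sim\frac{M^{d/2-2}e^{-M}}{g_d},\qquad
 \|\varphi_M-\varphi\|=O\big(M^{d/4-3/2}e^{-3M/4}\big).
\]
\end{proposition}

\begin{proof}
Since $|\nabla\kappa|^2=4\kappa$ and $-\cA\kappa=\kappa-d$, Assumption~\ref{ass:reg} holds. Under $\pi$, the variable $|x|^2$ has density $t^{d/2-1}e^{-t}/g_d$. Hence
\[
 \pi(w_M)=\frac{e^{-M}}{g_d}\int_0^\infty t\,(M+t)^{d/2-1}e^{-t}\dd t\sim\frac{M^{d/2-1}e^{-M}}{g_d}.
\]
In the same way, $\|w_M\varphi\|^2=\mu(w_M^2)=O(M^{d/2-1}e^{-3M/2})$. Now apply Theorem~\ref{thm:asymp}.
\end{proof}

\appendix
\section{Deferred proofs}

\subsection{Proof of Lemma~\ref{lem:unique}}\label{app:unique}

Let $\varphi>0$ be the bounded normalized eigenfunction and $\lambda_0$ its eigenvalue. The kernels $T_t$ are absolutely continuous, so a quasi-stationary distribution has a $\Gamma$-density $g$. For some $\theta$ and all bounded $f$, it satisfies $\Gamma(gT_tf)=e^{-\theta t}\Gamma(gf)$. Taking $f=\varphi$ gives $\theta=\lambda_0$.

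If $|f|\le\varphi$, then $|e^{\lambda_0t}T_tf|\le\varphi$, and $e^{\lambda_0t}T_tf\to\langle f,\varphi\rangle\varphi$ in $\cH$. Dominated convergence along an almost everywhere convergent sequence gives $\Gamma(gf)=\langle f,\varphi\rangle\Gamma(g\varphi)$. Hence $g=\Gamma(g\varphi)\varphi$.\qed

\subsection{Proof of Proposition~\ref{prop:threshold}}\label{app:threshold}

The example is built on the classical P\"oschl--Teller operator. For $\alpha\in[0,1)$, to be chosen later, put
\[
 A(x)=\alpha\log\cosh x,\qquad\kappa=2-\cosh^{-2}x-\tfrac12\big((A')^2+A''\big)>0 .
\]
The unitary map $f\mapsto e^Af$ from $\cH$ to $\cL^2(\mathrm dx)$ carries $L$ to
\[
 -\tfrac12\partial_x^2+2-\cosh^{-2}x=\tfrac32+\tfrac12J^*J,\qquad J=\partial_x+\tanh x .
\]
The kernel of $J$ is spanned by $1/\cosh x$, and $JJ^*=-\partial_x^2+1$. So $\sigma(J^*J)=\{0\}\cup[1,\infty)$. It follows that $\nu=1/2$, $\varphi\propto(\cosh x)^{-1-\alpha}$ and $\mu(\mathrm dx)=\frac12\cosh^{-2}x\dd x$.

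Let $V=\omega\one_{[-r,r]}$ with $\omega=\vartheta/2\in(\nu_p,\nu)$. Theorem~\ref{thm:main} applies with exponent $2$, and $\beta$ does not depend on $\alpha$. As $r\to\infty$ we have $\Var_\mu(V)\to0$, so $\widehat\varphi\to\varphi$ by \eqref{eq:p2}. Hence $\beta=\langle V\varphi,\widehat\varphi\rangle/\langle\varphi,\widehat\varphi\rangle\to\omega$. Fix $r$ such that $\nu_p<\beta\le\omega$. Since $2\nu_p=1-(1-2/p)^2$,
\[
 k:=\sqrt{1-2\beta}\in(0,1-2/p).
\]

The function $\Psi=e^A\widehat\varphi$ is even and positive, and solves $J^*J\Psi=(1-k^2)\Psi$ for $x>r$. The solutions of this equation are spanned by $J^*e^{\pm kx}=(\tanh x\mp k)e^{\pm kx}$. Square integrability forces $\Psi\asymp e^{-k|x|}$ as $|x|\to\infty$.

Now take $\alpha=k$. As $|x|\to\infty$,
\[
 \frac1\varphi\asymp e^{(1+k)|x|},\qquad\frac{\widehat\varphi}{\varphi}\asymp e^{(1-k)|x|},\qquad
 \widehat\varphi\asymp e^{-2k|x|},\qquad\gamma\asymp e^{2k|x|}.
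\]
Since $p'(1+k)<2$, we have $1/\varphi\in\cL^{p'}(\mu)$, that is, $N_p<\infty$. Since $p(1-k)>2$, we have $\widehat\varphi/\varphi\notin\cL^p(\mu)$. Finally, $\widehat\varphi$ is bounded and not $\Gamma$-integrable. By Lemma~\ref{lem:unique}, the perturbed process has no quasi-stationary distribution.\qed

\subsection{Proof of Proposition~\ref{prop:dimension}}\label{app:dimension}

We construct a target $\pi$ that is spread over a distance of order $d$ in one coordinate, while $\mu\propto\pi^2$ has a bounded second moment. Put $n=d-1$, and for $(x,y)\in\R\times\R^n$ let
\[
 U_0(x,y)=\max\Big\{|x|,\ \frac{2n}3(|y|-1)\Big\}.
\]
This function is convex and Lipschitz. For $t\geq0$, its sublevel set $\{U_0\le t\}$ is the cylinder $\{|x|\le t,\ |y|\le1+3t/(2n)\}$. For $j\in\{1,2\}$ we have $e^{-jU_0}=\int_0^\infty je^{-jt}\one_{\{U_0\le t\}}\dd t$. So the law with density proportional to $e^{-jU_0}$ is that of a uniform point in $\{U_0\le\Theta_j\}$, where $\Theta_j$ has density proportional to
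\[
 t\Big(1+\frac{3t}{2n}\Big)^ne^{-jt},\qquad t>0 .
\]

For $j=2$ this is $te^{-t/2}$ times a decreasing function. Thus $\Theta_2$ is stochastically smaller than a gamma variable with shape $2$ and scale $2$, and $\E\Theta_2^2\le24$. The mean of $x^2+|y|^2$ is therefore at most $\E[\Theta_2^2+(1+3\Theta_2/2)^2]\le134$.

For $j=1$ the density of $\Theta_1$ is increasing on $(0,n/3)$. Hence $\E\Theta_1\ge n/6$, and the mean of $|x|$ is at least $n/12$.

Let $U$ be the convolution of $U_0$ with a smooth radial probability density, supported in a ball so small that $|U-U_0|\le1$. Then $U$ is smooth, convex and even in $x$. Its first and second derivatives are bounded, and $|\partial_xU|\le1$. So $\pi\propto e^{-U}$ satisfies the hypotheses of Proposition~\ref{prop:logconcave}. Comparing densities, we find
\[
 \mu(x^2+|y|^2)\le134e^4,\qquad\pi(|x|)\ge\frac n{12e^2},\qquad\pi(x)=0,
\]
where $\pi(x)$ denotes the mean of the first coordinate. By \eqref{eq:gaplower}, $\nu\ge c_1$ for a universal constant $c_1>0$.

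For small $\epsilon>0$ let $V=\epsilon(1-\partial_xU)\ge0$, so that $0<\osc V\le2\epsilon$. The log-concave density $\widehat\pi\propto e^{-U+\epsilon x}$ satisfies
\[
 \frac{\Delta\widehat\pi}{2\widehat\pi}=\frac{\Delta\pi}{2\pi}-\epsilon\,\partial_xU+\frac{\epsilon^2}2 .
\]
It is therefore the quasi-stationary distribution for the rate $\kappa+V$. By dominated convergence, $\tv{\pi-\widehat\pi}/\epsilon\to\frac12\pi(|x|)$ as $\epsilon\to0$. For all small $\epsilon$, we conclude that
\[
 \tv{\pi-\widehat\pi}\ge\frac{n\epsilon}{48e^2}\ge\frac{c_1}{192e^2}\,d\,\frac{\osc V}\nu .
\]
This proves the proposition.\qed

\subsection{Proof of Lemma~\ref{lem:lifetime}}\label{app:lifetime}

Since $q_M\le M+1$, we have $R_M1\ge1/(M+1)$. For the upper bounds, fix $\epsilon\in(0,1/4)$ and an integer $n\ge2$. Outside a compact set, put $y=1/\kappa$. Then
\[
 \cA y=-\frac{\cA\kappa}{\kappa^2}+\frac{|\nabla\kappa|^2}{\kappa^3},\qquad\frac{|\nabla y|^2}y=\frac{|\nabla\kappa|^2}{\kappa^3}.
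\]
By Assumptions~\ref{ass:div} and~\ref{ass:reg}, there is a closed ball $D\supset B\cup D_0$ such that, on a neighbourhood of the closure of $D^c$, the function $y$ is $C^2$ and
\[
 \kappa\ge a/\epsilon,\qquad(\cA y)_++n|\nabla y|^2/y\le\epsilon .
\]

Let $\kappa_*=\sup_D\kappa$ and $M\ge\kappa_*$; note that $\kappa_*\ge a/\epsilon$. Define $F=\Phi(y)$, where $\Phi(y)=(y^n+M^{-n})^{1/n}$. We have $0\le\Phi'\le1$ and $0\le\Phi''\le n/y$. Hence on $D^c$,
\[
 \frac1{\kappa_M}\le F\le\frac{2^{1/n}}{\kappa_M},\qquad\cA F\le\epsilon,\qquad|\nabla F|^2\le\epsilon F,\qquad q_M\ge(1-\epsilon)\kappa_M .
\]
Using $\cA(F^2)=2F\cA F+|\nabla F|^2$, we deduce that on $D^c$,
\[
 (q_M-\cA)F\ge1-2\epsilon,\qquad(q_M-\cA)F^2\ge(1-4\epsilon)F\ge0 .
\]

Start $X$ at a point $x$ with $\kappa(x)>M$, so that $x\notin D$. Let $\sigma$ be the hitting time of $D$, and put $Z_t=\exp(-\int_0^tq_M(X_s)\dd s)$. By It\^o's formula, the processes
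\[
 Z_tF(X_t)+(1-2\epsilon)\int_0^tZ_s\dd s\qquad\text{and}\qquad Z_tF(X_t)^2,
\]
stopped at $\sigma$, are nonnegative local supermartingales, and hence supermartingales. Since $F\ge1/\kappa_*$ on $\partial D$ and $F(x)\le2^{1/n}/M$, Fatou's lemma gives
\[
 \E_x\int_0^\sigma Z_t\dd t\le\frac{2^{1/n}}{(1-2\epsilon)M},\qquad
 \E_x[Z_\sigma;\sigma<\infty]\le\frac{2\kappa_*^2}{M^2}.
\]
By the strong Markov property at $\sigma$ and the bound $R_M1\le1$,
\[
 R_M\one_{D_0}(x)\le\frac{2\kappa_*^2}{M^2},\qquad
 R_M1(x)\le\frac{2^{1/n}}{(1-2\epsilon)M}+\frac{2\kappa_*^2}{M^2}.
\]
The first inequality is the second claim of the lemma. For the first claim, multiply the second inequality by $M$, let $M\to\infty$, and then let $\epsilon\to0$ and $n\to\infty$.\qed

\end{document}
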